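\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[The rate of convergence of an exact formula]{The rate of convergence of the exact formula for $\mathbf{U(3)}$ Vafa-Witten invariants on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Nazaroglu expressed the $\mathrm U(3)$ Vafa-Witten invariants of $\PP^2$ as a sum of three series, with an error $O(N^{-3/2}\log(N)^2)$ after $N$ terms. They asked whether the sum converges faster than its first part. We rewrite their formula and show that the error, averaged over the truncation point, has exact order $N^{-5/2}$. The same holds for every nonzero linear combination of the three series, so no cancellation among them changes the rate. We also prove the pointwise bound $O(N^{-145/62+\eps})$ and a bound that is uniform in the instanton number.
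\end{abstract}

\maketitle

\section{Introduction and statement of results}

The partition function of Vafa-Witten theory \cite{VW} collects Euler numbers of instanton moduli spaces, and S-duality predicts that it is modular. On $\PP^2$ this is true only after non-holomorphic terms are added. For the gauge group $\mathrm U(2)$ one obtains a mixed mock modular form, and Bringmann and Manschot \cite{BM} found an exact formula for its coefficients. For $\mathrm U(3)$ the generating functions are
\[
f_{3,\mu}(\tau)=\frac{h_{3,\mu}(\tau)}{\eta(\tau)^9}=\sum_{n\ge0}\alpha_{3,\mu}(n)q^{n-\Delta_\mu},\qquad \mu\in\{-1,0,1\},
\]
where $q:=e(\tau):=e^{2\pi i\tau}$, $\Delta_0:=\frac38$, and $\Delta_{\pm1}:=-\frac{31}{24}$. Manschot \cite{Ma} showed that the numerators $h_{3,0}=\frac19-q+3q^2+\cdots$ and $h_{3,\pm1}=3q^{5/3}+15q^{8/3}+\cdots$ form a mock modular form of depth two. Throughout we assume that $n_\mu:=n-\Delta_\mu$ is positive, which excludes only $\alpha_{3,0}(0)=\frac19$.

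Using the Circle Method, Bringmann and Nazaroglu \cite[Theorem 1.1]{BN} proved an exact formula
\begin{equation}\label{BNformula}
\alpha_{3,\mu}(n)=\lim_{N\to\infty}\big(\mathcal A_1(N)+\mathcal A_2(N)+\mathcal A_3(N)\big),\qquad \mathcal A_j(N)=\sum_{k\le N}T_j(k).
\end{equation}
We recall its terms in \eqref{Tj}. The first series is of Rademacher's type, while $T_2(k)$ and $T_3(k)$ involve one- and two-dimensional integrals of Bessel functions. For fixed $n$, they bounded the error after $N$ terms by $O(N^{-3/2}\log(N)^2)$. Their computations suggested that $\mathcal A_1+\mathcal A_2+\mathcal A_3$ converges faster than $\mathcal A_1$. They asked whether this is so, and whether another representation of the coefficients would make it visible \cite[Section 7]{BN}.

For the partition function, the truncation error has been studied by Lehmer \cite{Le}, Folsom and Masri \cite{FM}, and Ahlgren and Andersen \cite{AA}. Mock theta functions were treated by Ahlgren and Dunn \cite{AD} and by Sun \cite{Su}. These works give upper bounds, and the principal parts that occur in them are finite. A recent paper of Bringmann and Nazaroglu \cite{BN2} gives a formula of a different kind, in terms of class numbers, for the coefficients of $h_{3,\mu}$.

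In this paper we determine the rate of convergence of \eqref{BNformula}. The first step is to write its terms as infinite combinations of the Kloosterman sums $S(\ell,\ell';k)$ defined in \eqref{Kl}, with weights that vary smoothly with $k$. Let
\[
\Lambda:=\{r\in\Z^2: r_1\equiv r_2\ (\mathrm{mod}\ 2)\},\qquad m_r:=\frac38+\frac{r_1^2+3r_2^2}{12}.
\]
For $r\in\Lambda$ and $\re(Z)\ge1$ set
\begin{align*}
g_{1,r}(Z)&:=\frac{\delta_{r,0}}9,\qquad
g_{2,r}(Z):=-\frac{3\sqrt3\,\delta_{r_2,0}}{8\sqrt2\pi}\int_0^\infty\frac{e^{-\pi r_1^2t/6}}{(t+Z)^{3/2}}\,dt,\\
g_{3,r}(Z)&:=\frac{9\sqrt3}{16\pi^2}\iint_{0<t_1<t_2}\frac{e^{-\pi r_1^2t_1/6-\pi r_2^2t_2/2}}{(t_1+Z)^{3/2}(t_2+Z)^{3/2}}\,dt_1dt_2 .
\end{align*}
The weights are $W_{j,r}:=\mathcal I[g_{j,r}]$, where
\[
\mathcal I[g](t):=\frac1i\int_{1-i\infty}^{1+i\infty}g(Z)Z^{-\frac72}e^{\frac{2\pi t}Z+\frac{3\pi Z}4}\,dZ .
\]

\begin{thm}\label{thm:formula}
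We have $T_j(k)=k^{-7/2}\sum_{r\in\Lambda}W_{j,r}(n_\mu/k^2)S(-m_r,n_\mu;k)$. Hence
\[
\alpha_{3,\mu}(n)=\sum_{j=1}^3\sum_{r\in\Lambda}\sum_{k=1}^\infty\frac{S(-m_r,n_\mu;k)}{k^{7/2}}\,W_{j,r}\Big(\frac{n_\mu}{k^2}\Big),
\]
and this series converges absolutely.
\end{thm}

Now fix $\lambda\in\R^3\setminus\{0\}$ and define
\[
R(N):=\sum_{k>N}\big(\lambda_1T_1(k)+\lambda_2T_2(k)+\lambda_3T_3(k)\big).
\]
For $\lambda=(1,1,1)$ this is the error in \eqref{BNformula}, and for $\lambda=(1,0,0)$ it is the tail of $\mathcal A_1$. Our main theorem is an asymptotic formula for its average.

\begin{thm}\label{thm:main}
Fix $n$ and $\mu$. There is a real, uniformly almost periodic function $P$, which has mean zero and does not vanish identically, such that
\[
\frac1N\sum_{N\le K<2N}R(K)=N^{-\frac52}P(\log (N))+O\big(N^{-3+\eps}\big).
\]
Moreover, for $N\ge2$,
\[
\frac1N\sum_{N\le K<2N}R(K)^2\ll N^{-5}\log (N).
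\]
\end{thm}

\begin{cor}\label{cor}
Fix $n$ and $\mu$. There are $c,C>0$ such that, for every large $N$, the interval $[N,CN]$ contains integers $K_+$ and $K_-$ with $\pm R(K_\pm)>cN^{-5/2}$, and
\[
N^{-5}\ll\frac1N\sum_{N\le K\le CN}R(K)^2\ll N^{-5}\log (N).
\]
\end{cor}

So the exponent $\frac52$ is sharp, and it is the same for $\mathcal A_1+\mathcal A_2+\mathcal A_3$ as for $\mathcal A_1$. In this sense the first question of \cite{BN} has a negative answer. For a single truncation point we prove the following.

\begin{thm}\label{thm:pointwise}
\textup{(1)} For fixed $n$ and $\mu$ we have $R(N)\ll N^{-\frac{145}{62}+\eps}$.

\textup{(2)} Uniformly in $n$, $\mu$, and $N\ge1$ we have
\[
R(N)\ll (n_\mu N)^\eps\, e^{\frac{\pi\sqrt{6n_\mu}}N}\Big(N^{-\frac73}+n_\mu^{\frac14}N^{-\frac52}\Big).
\]
\end{thm}

By (2), for any $\delta>0$ the first $(1+\delta)\pi\sqrt{6n}/\log(n)$ terms of \eqref{BNformula} give $\alpha_{3,\mu}(n)$ up to $o(1)$.

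\begin{rem}
We do not prove that $R(N)\ll N^{-5/2+\eps}$ for every $N$. By Theorem \ref{thm:main} this holds for a set of $N$ of density one. Already for $\lambda=(1,0,0)$, the bound for every $N$ is equivalent, by partial summation, to the Linnik--Selberg conjecture $\sum_{k\le X}S(-\frac38,n_\mu;k)/k\ll X^\eps$. The exponent $\frac73=\frac52-\frac16$ corresponds to Kuznetsov's bound \cite{Ku} towards that conjecture, and $\frac{145}{62}=\frac52-\frac5{31}$ is slightly larger.
\end{rem}

In Section \ref{sec2} we evaluate the Kloosterman sums and show that no infinite combination of them is always small. In Section \ref{sec3} we expand the Eichler integrals of \cite{BN} into Fourier series and prove Theorem \ref{thm:formula}. Section \ref{sec4} adapts the trace formula and mean value estimate of \cite{Ku,AA} to our vector-valued multiplier. In Section \ref{sec5} we estimate smooth sums and short sums of Kloosterman sums. The remaining results are proved in Section \ref{sec6}, where almost periodicity is used as in the work of Phillips and Rudnick \cite{PR} on the hyperbolic circle problem. Section \ref{sec7} returns to the numerical observation in \cite{BN}. All implied constants may depend on $\eps$ and $\lambda$.

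\section{Multiplier systems and Kloosterman sums}\label{sec2}

Let $\mathcal V$ be the space of even functions $\Z/3\Z\to\C$. The theta functions of the lattice $A_2$,
\[
\Theta_\nu(\tau):=\sum_{r\in\Lambda,\ r_1\equiv\nu\ (3)}q^{(r_1^2+3r_2^2)/12},
\]
form a $\mathcal V$-valued modular form. For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we have $\Theta(M\tau)=(c\tau+d)\psi_3(M)\Theta(\tau)$, where $\psi_3$ is a unitary representation that factors through $\SL_2(\Z/3\Z)$. Also $\eta(M\tau)=\psi_\eta(M)(c\tau+d)^{1/2}\eta(\tau)$, where for $c>0$ (see \cite[Section 2.2]{AA})
\begin{equation}\label{eta}
\psi_\eta(M)=\begin{cases}
\leg dc e\big(\frac1{24}((a+d)c-bd(c^2-1)-3c)\big)&\text{if $c$ is odd},\\[2pt]
\leg cd e\big(\frac1{24}((a+d)c-bd(c^2-1)+3d-3-3cd)\big)&\text{if $c$ is even}.
\end{cases}
\end{equation}
For $c>0$ put $\chi_M:=e(\frac38)\psi_\eta(M)^9\psi_3(M)$, so that
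\[
(\eta^9\Theta)(M\tau)=(-i(c\tau+d))^{\frac{11}2}\chi_M\,(\eta^9\Theta)(\tau).
\]
We regard $\chi_M$ as a $3\times3$ matrix that vanishes on odd vectors. It is the even part of the multiplier in \cite{BN}. For $\ell\in\Z-\Delta_\nu$ and $\ell'\in\Z-\Delta_\mu$ define
\begin{equation}\label{Kl}
S(\ell,\ell';k):=\sum_{\substack{a,d\ (\mathrm{mod}\ k)\\ ad\equiv1\ (\mathrm{mod}\ k)}}\chi_M(\nu,\mu)\,e\Big(\frac{\ell a+\ell'd}k\Big),\qquad M=\begin{pmatrix}a&b\\k&d\end{pmatrix}\in\SL_2(\Z).
\end{equation}
We have $|S(\ell,\ell';k)|\le k$ and $S(\ell,\ell';1)=\cos(2\pi\mu\nu/3)/\sqrt3\ne0$. Since $\eta^9\Theta$ has real coefficients, changing the signs of $a$ and $d$ conjugates $\chi_M$. Hence these sums are real. We write $A:=24\ell$ and $B:=24\ell'$, which are odd integers. A bar over a residue denotes its inverse.

\begin{lem}\label{lem:salie}
If $k=k_0k_1$ with $\gcd(k_1,6Bk_0)=1$, then
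\[
S(\ell,\ell';k)=\Phi(k_1)\sqrt{k_1}\sum_{\substack{y\ (\mathrm{mod}\ k_1)\\y^2\equiv AB}}e\Big(\frac{\ov{12k_0}\,y}{k_1}\Big).
\]
The function $\Phi$ depends on $\ell,\ell',k_0$, has period $24k_0|B|$, and satisfies $|\Phi|\le k_0$. If $k_0=1$ and $k_1\equiv1\pmod{24}$, then $\Phi(k_1)=\leg B{k_1}S(\ell,\ell';1)$.
\end{lem}

\begin{proof}
Let $a,d>0$ run modulo $24k$ in \eqref{Kl}, and divide by $24^2$. The class of $b$ modulo $24$ is determined by $a,d,k_1$ modulo $24k_0$. By \eqref{eta} and quadratic reciprocity, $\chi_M(\nu,\mu)$ is therefore $\leg d{k_1}$ times a function of $a,d,k_1$ modulo $24k_0$ of modulus at most one. The Chinese Remainder Theorem gives
\[
S(\ell,\ell';k)=\Phi_0(k_1)\sum_{d\ (\mathrm{mod}\ k_1)}\leg d{k_1}e\Big(\frac{\ov{24k_0}(A\bar d+Bd)}{k_1}\Big),
\]
where $\Phi_0$ has period $24k_0$ and $|\Phi_0|\le k_0$. If $k_0=1$, then $\Phi_0(1)=S(\ell,\ell';1)$. By Sali\'e's formula \cite[Lemma 12.4]{IK}, the sum over $d$ is $\epsilon_{k_1}\leg{24k_0B}{k_1}\sqrt{k_1}$ times the stated sum over $y$. Here $\epsilon_{k_1}$ is $1$ or $i$ according as $k_1\equiv1$ or $3\pmod 4$.
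\end{proof}

\begin{lem}\label{lem:weil}
For $X\ge\frac12$ and $0\le Y\le X$ we have
\[
\sum_{X<k\le X+Y}|S(\ell,\ell';k)|\ll|\ell\ell'X|^\eps X^{\frac12}\big(Y+X^{\frac12}\big).
\]
\end{lem}

\begin{proof}
Let $k_0$ be the largest divisor of $k$ composed of primes dividing $6AB$. Lemma \ref{lem:salie} gives $S(\ell,\ell';k)\ll k^{1/2+\eps}k_0^{1/2}$. There are $O(|ABX|^\eps)$ possible $k_0\le2X$, and each divides at most $Y/k_0+1$ of the $k$.
\end{proof}

The next lemma is the source of our lower bounds. The use of three primes of the same size in its proof is borrowed from Fouvry and Michel \cite{FoMi}.

\begin{lem}\label{lem:indep}
Fix $\ell'>0$. If the numbers $c(\ell)$, $\ell<0$, are absolutely summable and not all zero, then
\[
\sup_{k\ge1}\ k^{-\frac12}\Big|\sum_{\ell<0}c(\ell)S(\ell,\ell';k)\Big|=\infty .
\]
\end{lem}

\begin{proof}
Put $c'(24\ell):=c(\ell)S(\ell,\ell';1)$, and extend $c'$ by zero to all negative integers. Let $k\equiv1\pmod{24}$ be cube-free and coprime to $B$. By Lemma \ref{lem:salie}, the quantity in question is $|\sum_Ac'(A)\sigma_A(k)|$, where
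\[
\sigma_A(k):=\prod_{p^h\|k}\ \sum_{y^2\equiv AB\ (\mathrm{mod}\ p^h)}e\Big(\frac{\ov{12k/p^h}\,y}{p^h}\Big).
\]
Every factor has modulus at most $2$. Indeed, if $p\mid A$, then it is $1$ for $h=1$ and $0$ for $h=2$.

Let $A_0$ be the element of the support of $c'$ closest to zero. Write $A_0=A_1f_0^2$ with $A_1$ square-free and $f_0>0$, and let $L$ be large. For each $A<0$ with $|A_0|<|A|\le L$ we choose a large prime $p=p_A$ with $\leg{A_0B}p=1$, all distinct, and a unit $t_A$ modulo $p^2$. Set
\[
u_A(A'):=\frac12\sum_{y^2\equiv A'B\ (\mathrm{mod}\ p^2)}e\Big(\frac{t_Ay}{p^2}\Big).
\]
Let $y_1^2\equiv A_1B\pmod{p^2}$. There are two cases.

If $AA_0$ is not a square, then we can require $\leg{AB}p=-1$, because $AB<0$ is not a square either. We take $t_Af_0y_1\equiv1$. Then $u_A(A)=0$ and $u_A(A_0)=\cos(2\pi/p^2)$.

Otherwise $A=A_1f^2$ with $f>f_0$. We let $t_Ay_1$ be congruent to a unit within distance one of $p^2/(4f)$. Then $u_A(A)\to0$ and $u_A(A_0)\to\cos(\pi f_0/(2f))$ as $p\to\infty$.

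The product $\kappa:=\prod_{f>f_0}\cos(\pi f_0/(2f))$ is positive. So, if the primes are large enough, $u:=\prod_Au_A$ satisfies
\[
u(A_0)\ge\frac\kappa2,\qquad |u(A)|\le\frac1L\quad(|A_0|<|A|\le L),\qquad |u|\le1 .
\]

Put $K:=\prod_Ap_A^2$ and $k:=Kp_1p_2p_3$, with primes $p_j\equiv1\pmod{24|A_0B|}$. We require $p_2\equiv p_3\equiv1\pmod K$, and prescribe $p_1$ modulo $K$ so that $\ov{12k/p_A^2}\equiv t_A\pmod{p_A^2}$ for all $A$. Let $p_j$ run over the set $\mathcal P_j$ of such primes in the $j$-th quarter of $[X,2X)$. Then $|\mathcal P_j|\gg X/\log(X)$ as $X\to\infty$ with $K$ fixed. The factor of $\sigma_{A_0}(k)$ at $p_j$ is $2\cos(2\pi\theta_j)$, where for example $\theta_1=y\,\ov{12Kp_2p_3}/p_1$ with $y^2\equiv A_0B\pmod{p_1}$. For $0<|h|<X$, Cauchy--Schwarz and orthogonality modulo $p_1$ give
\[
\Big|\sum_{p_2,p_3}e(h\theta_1)\Big|\le\big(p_1|\mathcal P_2||\mathcal P_3|\big)^{\frac12}=o\big(|\mathcal P_2||\mathcal P_3|\big).
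\]
Hence each $\theta_j$ becomes equidistributed modulo one. The set where $|\cos(2\pi\theta)|<\frac13$ has measure less than $\frac13$, so some triple has $|\cos(2\pi\theta_j)|\ge\frac13$ for all $j$. If $\omega(k)$ denotes the number of prime factors of the corresponding $k$, then
\[
2^{-\omega(k)}\Big|\sum_Ac'(A)\sigma_A(k)\Big|\ge\frac{\kappa|c'(A_0)|}{54}-\frac1L\sum_A|c'(A)|-\sum_{|A|>L}|c'(A)| .
\]
As $L\to\infty$, the right-hand side tends to a positive number and $\omega(k)\to\infty$.
\end{proof}

\section{Eichler integrals and the proof of Theorem \ref{thm:formula}}\label{sec3}

We first recall the terms of \eqref{BNformula}. Let $\vartheta_a(\tau):=\sum_{h\in a+\Z}q^{h^2}$. The coefficients of the polar term $q^{-3/8}$ in the transformation law of $f_{3,\mu}$ are $E_{1,\nu}:=\delta_{\nu,0}/9$ and the Eichler integrals
\begin{align*}
E_{2,\nu}(x,Z)&:=-\frac{3\sqrt3}{8\sqrt2\pi}\int_0^\infty\frac{\vartheta_{\nu/3}(3(it-x))}{(t+Z)^{3/2}}\,dt,\\
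E_{3,\nu}(x,Z)&:=\frac{9\sqrt3}{16\pi^2}\sum_{\beta\in\{0,1\}}\iint_{0<t_1<t_2}\frac{\vartheta_{(2\nu+3\beta)/6}(3(it_1-x))\,\vartheta_{\beta/2}(it_2-x)}{(t_1+Z)^{3/2}(t_2+Z)^{3/2}}\,dt_1dt_2 .
\end{align*}
In the notation of \cite{BN}, these two are $\frac{3\sqrt3i}{8\sqrt2\pi}\mathcal E_{1,2\nu,-x}(x+iZ)$ and $-\frac{9\sqrt3}{16\pi^2}\mathcal E_{2,\nu,-x}(x+iZ)$. For rational $x$, Lemma 4.1 and Theorem 4.2 of \cite{BN} write each of them as a Mordell integral $\int G(w)e^{-F(w)Z}dw$ over $\R$ or $\R^2$. Here $F$ is a positive definite quadratic form, and $G$ has polynomial growth by \cite[Section 5]{BN}. Let $E^*_{j,\nu}$ be the part of this integral with $F(w)\le\frac{3\pi}4$, and let $E^*_{1,\nu}:=E_{1,\nu}$. The three series in \eqref{BNformula} are those obtained at the end of \cite[Section 6.1]{BN}. In the variable $Z=1/z$ their terms read
\begin{equation}\label{Tj}
T_j(k)=k^{-\frac72}\sum_{\substack{a,d\ (\mathrm{mod}\ k)\\ad\equiv1\ (\mathrm{mod}\ k)}}\ \sum_{\nu\ (\mathrm{mod}\ 3)}\chi_M(\nu,\mu)\,e\Big(\frac{n_\mu d-\frac38a}k\Big)\,\mathcal I\Big[E^*_{j,\nu}\Big(\frac ak,\cdot\Big)\Big]\Big(\frac{n_\mu}{k^2}\Big).
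\end{equation}
Only the even part of the multiplier matters, because $E_{j,\nu}$ is even in $\nu$.

Put $\varpi_r:=(1+r_2^2)^{-1}m_r^{-1}$. Summing first over $r_1$ gives, for $L>0$,
\begin{equation}\label{tail}
\sum_{m_r>L}\varpi_r\ll L^{-\frac12}.
\end{equation}
We write $W_r:=\sum_j\lambda_jW_{j,r}$.

\begin{lem}\label{lem:weights}
For $t\ge0$ the numbers $W_{j,r}(t)$ are real, and
\[
W_{j,r}(t)\ll\varpi_re^{\pi\sqrt{6t}},\qquad W'_{j,r}(t)\ll\varpi_r(1+t)^{-\frac12}e^{\pi\sqrt{6t}}.
\]
Moreover, the numbers $c(-m):=\sum_{m_r=m}W_r(0)$ are not all zero.
\end{lem}

\begin{proof}
For $\re(Z)\ge1$, the substitution $t_2=t_1+t$ gives
\[
g_{3,r}(Z)\ll\int_0^\infty\frac{e^{-\pi(r_1^2+3r_2^2)t_1/6}}{(1+t_1)^{3/2}}\,dt_1\int_0^\infty\frac{e^{-\pi r_2^2t/2}}{(1+t)^{3/2}}\,dt\ll\varpi_r .
\]
The same bound is clear for $g_{1,r}$ and $g_{2,r}$. The estimates follow by moving the line of integration to $\re(Z)=\max(1,\sqrt{8t/3})$. The weights are real since $g_{j,r}(\bar Z)=\ov{g_{j,r}(Z)}$.

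The function $(t+Z)^{-3/2}$ is the Laplace transform of a positive function. Hence so are $g_{3,r}$ and, if $r_2=0$, $-g_{2,r}$. Since $\mathcal I[e^{-yZ}](0)=2\pi\max(0,\frac{3\pi}4-y)^{5/2}/\Gamma(\frac72)$, we obtain $W_{3,r}(0)>0$ for all $r$, and $W_{2,r}(0)<0$ if $r_2=0$. Only $j=3$ contributes to $m=\frac{11}8$, only $j=2,3$ contribute to $m=\frac{17}{24}$, and $W_{1,0}(0)>0$. So $c=0$ would force $\lambda_3$, $\lambda_2$, and $\lambda_1$ to vanish in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
If $y\ge\frac{3\pi}4$, then moving the line to the right shows that $\mathcal I[e^{-yZ}]=0$. By Fubini's Theorem we may therefore drop the star in \eqref{Tj}. Inserting the theta series gives
\[
E_{j,\nu}(x,Z)=\sum_{r\in\Lambda,\ r_1\equiv-\nu\ (3)}g_{j,r}(Z)\,e\Big(-\frac{(r_1^2+3r_2^2)x}{12}\Big).
\]
The bound $g_{j,r}\ll\varpi_r$ was proved with absolute values inside the integrals, so all interchanges are justified. Substituting into \eqref{Tj} gives the formula for $T_j(k)$. Absolute convergence follows from \eqref{tail}, Lemma \ref{lem:weights}, and $|S(\ell,\ell';k)|\le k$.
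\end{proof}

\section{Maass forms}\label{sec4}

The conjugate $\Psi:=\ov{\psi_\eta^9\psi_3}$ is a unitary multiplier system of weight $-\frac{11}2$, and hence of weight $\frac12$. Write $z=x+iy$ and $j_M(z):=(cz+d)/|cz+d|$. We consider square-integrable $\mathcal V$-valued functions with $u(Mz)=j_M(z)^{1/2}\Psi(M)u(z)$. The component $u_\nu$ has frequencies in $\Z-\Delta_\nu$, so the frequency zero does not occur. Therefore the operator $-y^2(\partial_x^2+\partial_y^2)+\frac i2y\partial_x$ has purely discrete spectrum \cite{Ro}. Sums over $u$ run over an orthonormal basis of eigenfunctions, with eigenvalues $\frac14+t_u^2$ and Whittaker expansions
\[
u_\nu(z)=\sum_{\ell\in\Z-\Delta_\nu}\rho_u(\ell)\,\mathcal W_{\frac{\sgn(\ell)}4,\,it_u}(4\pi|\ell|y)\,e(\ell x).
\]
A classical argument of Roelcke excludes small eigenvalues.

\begin{lem}\label{lem:gap}
We may take $t_u>\frac12$ for all $u$.
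\end{lem}

\begin{proof}
The function $D:=|y\partial_yu|^2+|(iy\partial_x+\frac14)u|^2$ is the mean of the squared norms of the images of $u$ under the raising and lowering operators. So it is invariant, and its integral over the standard fundamental domain $\mathcal F$ is $t_u^2+\frac5{16}$. The strip $|x|\le\frac12$, $y\ge\frac{\sqrt3}2$ contains $\mathcal F$ and is covered by two copies of $\mathcal F$. Every frequency satisfies $\ell\ge\frac7{24}$ or $\ell\le-\frac38$, so $|2\pi\ell y-\frac14|>\frac43$ on the strip. Parseval's identity in $x$ gives $2(t_u^2+\frac5{16})\ge\frac{16}9$.
\end{proof}

Let $s=\frac32+it$ with $t\in\R$. For $\ell\in\Z-\Delta_\nu$ let $\mathbf f_\nu\in\mathcal V$ be the mean of the standard basis vectors with indices $\pm\nu$, and define the bounded Poincar\'e series
\[
U_\ell(z):=\sum_{M\in\Gamma_\infty\backslash\SL_2(\Z)}j_M(z)^{-\frac12}\im(Mz)^se^{-2\pi|\ell|\im(Mz)}e(\ell\re(Mz))\,\Psi(M)^{-1}\mathbf f_\nu .
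\]
Unfolding and \cite[7.621.11]{GR} give
\begin{equation}\label{Uu}
\langle U_\ell,u\rangle=\ov{\rho_u(\ell)}\,(4\pi|\ell|)^{1-s}\,\frac{\Gamma(1+it+it_u)\Gamma(1+it-it_u)}{\Gamma(s-\frac14\sgn(\ell))}.
\end{equation}
Next we unfold $U_{\ell'}$, use $\Psi(M)^{-1}=e(-\frac38)\chi_M^T$, and substitute $x+\frac dk=wy$. This gives
\begin{multline}\label{UU}
\langle U_\ell,U_{\ell'}\rangle=\frac{\delta_{\ell,\ell'}|\mathbf f_\nu|^2}{(4\pi\ell)^2}-\sum_{k\ge1}\frac{S(\ell,\ell';k)}{k^{2s}}\int_\R\int_0^\infty\Big(\frac{1+iw}{1-iw}\Big)^{\frac14}\frac{y^{-2it}}{(1+w^2)^s}\\
\times\exp\Big(-2\pi(|\ell'|+i\ell'w)y-\frac{2\pi(|\ell|+i\ell w)}{k^2(1+w^2)y}\Big)\frac{dy}y\,dw .
\end{multline}
We normalize the coefficients by $b_u(\ell):=|\ell|^{\frac12}t_u^{\frac{\sgn(\ell)}4-\frac12}e^{-\frac{\pi t_u}2}\rho_u(\ell)$.

\begin{lem}\label{lem:mean}
For $\frac12\le H\le T$ we have
\[
\sum_{T\le t_u\le T+H}|b_u(\ell)|^2\ll H+|\ell|^{\frac12+\eps}H^{-1}.
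\]
\end{lem}

\begin{proof}
Let $h(t):=(t/T)^2e^{-(t-T)^2/H^2}$. By \eqref{Uu} and Stirling's formula, $|\ell\langle U_\ell,u\rangle|\asymp|b_u(\ell)|$ for $t_u\le t\le t_u+\frac12$. By Bessel's inequality the sum is thus $\ll\ell^2\int_\R h(t)\|U_\ell\|^2dt$. The first term of \eqref{UU} contributes $O(H)$.

In the $k$-th term put $w=\tan(\theta)$, $y=e^\xi\cos(\theta)/k$, and $x_k:=4\pi|\ell|/k$. After integration against $h$, the coefficient of $-S(\ell,\ell;k)k^{-3}$ is
\[
\int_{-\pi/2}^{\pi/2}e^{\frac{i\theta}2}\cos(\theta)\int_\R\widehat h(\xi)\exp\big(-x_ke^{i\theta\sgn(\ell)}\cosh(\xi)\big)\,d\xi\,d\theta,
\]
where $\widehat h(\xi):=\int_\R h(t)e^{-2it\xi}dt\ll He^{-H^2\xi^2/2}$. Since $h(0)=0$, the function $\widehat h$ has integral zero, and we may subtract from the exponential its value at $\xi=0$. The difference is at most $e^{-x_k\cos(\theta)}\min(2,x_k(\cosh(\xi)-1))$ in modulus. So the coefficient is
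\[
\ll x_k^{-2}\min\big(1,x_kH^{-2}\big)\le x_k^{-2}\big(x_kH^{-2}\big)^{\frac12+\eps}.
\]
These terms therefore contribute $\ll|\ell|^{1/2+\eps}H^{-1}\sum_k|S(\ell,\ell;k)|k^{-3/2-\eps}$. Lemma \ref{lem:weil} completes the proof.
\end{proof}

From now on $m$ denotes one of the numbers $m_r$, and $\beta_u(m):=\ov{b_u(-m)}\,b_u(n_\mu)$. By Cauchy--Schwarz, for $T\ge\frac12$,
\begin{equation}\label{dyadic}
\sum_{T\le t_u\le2T}|\beta_u(m)|\ll\big(T+m^{\frac14+\eps}\big)\big(1+n_\mu^{\frac14+\eps}T^{-1}\big).
\end{equation}

\begin{lem}\label{lem:trace}
For $\phi\in C_c^\infty(0,\infty)$ we have
\[
\sum_{k\ge1}\frac{S(-m,n_\mu;k)}k\,\phi\Big(\frac{4\pi\sqrt{mn_\mu}}k\Big)=-8\sum_u\beta_u(m)\,t_ue^{\pi t_u}\int_0^\infty K_{2it_u}(x)\phi(x)\frac{dx}x .
\]
\end{lem}

\begin{proof}
For $\ell=-m$ and $\ell'=n_\mu$, the exponent in \eqref{UU} is $-2\pi n_\mu(1+iw)y-2\pi m/(k^2(1+iw)y)$. The integral over $y$ is a $K$-Bessel function \cite[3.471.9]{GR}, and the remaining integral is Cauchy's beta integral $\int_\R(1-iw)^{-s-1/4}(1+iw)^{-\bar s+1/4}dw$. We obtain
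\[
\langle U_{-m},U_{n_\mu}\rangle=-\frac{\pi(n_\mu/m)^{it}}{\Gamma(s+\frac14)\Gamma(\bar s-\frac14)}\sum_{k\ge1}\frac{S(-m,n_\mu;k)}{k^3}K_{2it}\Big(\frac{4\pi\sqrt{mn_\mu}}k\Big).
\]
We compare this with Parseval's identity, using \eqref{Uu} and \cite[6.576.4]{GR}, namely
\[
\int_0^\infty xK_{2it}(x)K_{2it_u}(x)\,dx=\tfrac12|\Gamma(1+it+it_u)\Gamma(1+it-it_u)|^2 .
\]
This gives the stated identity for $\phi(x)=x^2K_{2it}(x)$.

For $\phi\in C_c^\infty(0,\infty)$, Kontorovich--Lebedev inversion gives $\phi(x)=\int_0^\infty x^2K_{2it}(x)h(t)\,dt$, where $h(t):=8\pi^{-2}t\sinh(2\pi t)\int_0^\infty K_{2it}(y)\phi(y)y^{-3}dy$. The series
\begin{equation}\label{Kseries}
K_{2it}(x)=\frac12\sum_\pm\Gamma(\pm2it)\sum_{l\ge0}\frac{(x/2)^{2l\mp2it}}{l!\,(1\mp2it)_l}
\end{equation}
shows that $h(t)\ll e^{\pi t}(1+t)^{-C}$ for every $C$. We may integrate the identity against $h$ term by term. On the left this follows from $K_{2it}(x)\ll e^{-\pi t}((1+t)/x)^\eps$, and on the right from Stirling's formula and \eqref{dyadic}.
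\end{proof}

\section{Bounds for sums of Kloosterman sums}\label{sec5}

\subsection{Smooth sums}
We use two families of weights on $(0,\infty)$, each with a majorant $\mathcal N$:
\begin{alignat*}{2}
V_\delta(y)&:=y^{-\frac52}\min\big(1,\delta^{-1}\max(0,y-1)\big),&\qquad \mathcal N(t)&:=\min\big(t^{-1},\delta^{-1}t^{-2}\big)\quad(0<\delta\le1),\\
V^K(y)&:=\max(0,1-2K|y-1|),&\mathcal N(t)&:=\min\big(K^{-1},Kt^{-2}\big)\quad(K\in\mathbb N).
\end{alignat*}
Both vanish on $(0,\frac12]$. Let $\widetilde V(s):=\int_0^\infty V(y)y^{s-1}dy$. Integrating by parts at most twice gives
\begin{equation}\label{mellin}
\widetilde V(\pm2it-2l)\ll4^l\mathcal N(t)\qquad\big(l\ge0,\ t\ge\tfrac12\big).
\end{equation}
Define
\[
\mathcal M_m(V,X):=-4\sum_u\sum_\pm\beta_u(m)\,t_ue^{\pi t_u}\Gamma(\pm2it_u)\Big(\frac X{2\pi\sqrt{mn_\mu}}\Big)^{\pm2it_u}\widetilde V(\pm2it_u).
\]
Since $te^{\pi t}|\Gamma(2it)|\asymp t^{1/2}$ for $t\ge\frac12$, summing \eqref{dyadic} over dyadic $T$ yields
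\begin{equation}\label{Mbounds}
\mathcal M_m(V_\delta,X)\ll\delta^{-\frac12}+(mn_\mu)^{\frac14+\eps},\qquad
\mathcal M_m(V^K,X)\ll_nK^{\frac12}+m^{\frac14+\eps}K^{-\frac12}.
\end{equation}

\begin{lem}\label{lem:smooth}
Let $V$ be one of these weights. If $X^2\ge mn_\mu$, then
\[
\sum_{k\ge1}\frac{S(-m,n_\mu;k)}kV\Big(\frac kX\Big)=\mathcal M_m(V,X)+O\Big(\frac{mn_\mu}{X^2}\sum_u|\beta_u(m)|\,t_u^{-\frac12}\mathcal N(t_u)\Big).
\]
\end{lem}

\begin{proof}
Put $\xi:=2\pi\sqrt{mn_\mu}/X\le2\pi$. For $V\in C_c^\infty(\frac12,\infty)$, Lemma \ref{lem:trace} with $\phi(x)=V(2\xi/x)$ and \eqref{Kseries} show that the sum equals
\[
-4\sum_u\sum_\pm\beta_u(m)\,t_ue^{\pi t_u}\Gamma(\pm2it_u)\sum_{l\ge0}\frac{\xi^{2l\mp2it_u}\,\widetilde V(\pm2it_u-2l)}{l!\,(1\mp2it_u)_l}.
\]
Each of our weights is a pointwise limit of such functions which are uniformly $O(y^{-5/2})$ and for which $yV'(y)$ has uniformly bounded variation. Their transforms are uniformly $O(4^lt_u^{-2})$. So the identity extends by \eqref{dyadic} and dominated convergence. The terms $l=0$ give $\mathcal M_m(V,X)$. For $l\ge1$ we use \eqref{mellin} and $|(1\mp2it_u)_l|\ge t_u$.
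\end{proof}

\subsection{Short sums}
The following estimate is needed only for Theorem \ref{thm:pointwise} (1). We parametrize the roots in Lemma \ref{lem:salie} by binary quadratic forms, as Hooley did \cite{Ho}, and then apply the shifting method of Burgess \cite{Bu} along lattice lines.

\begin{lem}\label{lem:short}
Fix $n$ and $\mu$. For $m\le X^{1/31}$ and $0\le Y\le X^{21/31}$ we have
\[
\sum_{X<k\le X+Y}S(-m,n_\mu;k)\ll m^{\frac12}X^{\frac{36}{31}+\eps}.
\]
\end{lem}

\begin{proof}
We may assume that $X$ is large. Put $J:=X^{1/31}$, $B:=24n_\mu$, and $D:=24mB\ll J$.

\emph{Reduction to lattice points.} Write $k=k_0k_1$, where $k_0$ is composed of primes dividing $6B$ and $\gcd(k_1,6B)=1$. There are $O(X^\eps)$ possible $k_0$. The congruence $y^2\equiv-D\pmod{k_1}$ has $O(D^{1/2}X^\eps)$ solutions. By Lemma \ref{lem:salie}, the terms with $k_0>J$ contribute $\ll m^{1/2}X^{1/2+\eps}(YJ^{-1/2}+X^{1/2})$, which is acceptable.

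Fix $k_0\le J$, and put $L:=24k_0B$, $X':=X/k_0$, and $Y':=X'J^{-10}$. Extend $\Phi$ by zero to integers not coprime to $6B$. Let $Q$ run over the $O(D^{1/2+\eps})$ reduced positive binary forms with integral Gram matrix of determinant $D$. Let $\langle\cdot,\cdot\rangle$ be the bilinear form with $\langle v,v\rangle=Q(v)$, and note that $|v|^2\ll Q(v)\ll D|v|^2$. For primitive $v\in\Z^2$ choose $v'$ with $\det(v,v')=1$, and put $k_1=Q(v)$ and $y=\langle v,v'\rangle$. Each root $y$ modulo $k_1$ arises in this way from one $Q$ and $|\mathrm{Aut}(Q)|$ vectors $v$. Set
\[
f(v):=\frac{\Phi(k_1)}{k_0}e\Big(\frac{\ov{12k_0}\,y}{k_1}\Big)=\frac{\Phi(k_1)}{k_0}e\Big(-\frac{\ov{k_1}\,y}{12k_0}\Big)e\Big(\frac y{12k_0k_1}\Big),
\]
and $f(v):=0$ if $v$ is not primitive. After removing $\sqrt{k_1}$ by partial summation, it suffices to prove, for each $Q$ and each interval $I\subset(X',X'+Y']$, that
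\begin{equation}\label{goal}
\Sigma:=\sum_{Q(v)\in I}f(v)\ll k_0^{-\frac12}J^{\frac{41}2+\eps}.
\end{equation}

\emph{Shifting.} Let
\[
H:=\lceil J^2\rceil,\qquad U:=J^{12}L\sqrt D,\qquad E:=\sqrt{X'}/U\gg J,\qquad \varrho:=\sqrt{X'}J^{-10}\ge E .
\]
The Farey dissection of order $E$ divides the plane into convex sectors $\mathcal S_w$, indexed by primitive vectors $w$ with $|w|\ll E$, such that $\det(w,v)\ll|v|/E$ on $\mathcal S_w$. With $v_x:=v+Lxw$ we have
\[
\Sigma=\frac1H\sum_w\sum_{v\in\Z^2}\ \sum_{\substack{0\le x<H\\ v_x\in\mathcal S_w,\ Q(v_x)\in I}}f(v_x).
\]
Consider the pairs $(v,w)$ for which the inner sum is nonempty. Since $Q(LHw)\ll\varrho^2$, they satisfy
\[
Q(v_x)=X'+O(Y')\quad(0\le x<H),\qquad \det(w,v)\ll|v|/E\ll U .
\]
For given $v$, the primitive vector $w$ lies in a symmetric convex set of bounded area, so it has $O(1)$ choices. Counting $v$ by area and perimeter, we see that there are $O(Y'/\sqrt D)$ pairs. Each contributes at most one to $\Sigma$ in modulus. Choose $w'$ with $\det(w,w')=1$ and write $v=aw+cw'$. Then $c=\det(w,v)$ and $a$ modulo $c$ depend only on the pair.

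\emph{Discarding pairs.} First discard the pairs with $|c|\le UJ^{-1/2}$. We have $Q(v)Q(w)=\langle v,w\rangle^2+Dc^2$ and $DU^2=o(X')$. So for given $w$ and $c$ there are $O(\varrho/|w|)$ choices of $v$. The number of discarded pairs is therefore
\[
\ll\varrho EUJ^{-\frac12}=J^{\frac{41}2}/k_0 .
\]

Suppose that two remaining pairs have the same $c$ and the same $a$ modulo $c$. Then some $\gamma\in\SL_2(\Z)$ maps the first pair $(v,w)$ to the second. Let $g\ge1$ be the operator norm of $\gamma$ with respect to $Q$. Expressing a vector in terms of $v$ and $w$ shows that
\[
g\ll E\sqrt{X'}/|c|\le E^2J^{\frac12}\le G:=J^{\frac{15}2}/(k_0D).
\]
If $g=1$, then $\gamma\in\mathrm{Aut}(Q)$, a group of order at most six. If $g>1$, then $(g-g^{-1})^2\ge1/D$, since $g^2+g^{-2}\in\frac1D\Z$. Let $\theta$ be the angle, with respect to $Q$, between $v$ and the direction most expanded by $\gamma$. Then
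\[
g^{-2}+(g^2-g^{-2})\cos^2(\theta)=\frac{Q(\gamma v)}{Q(v)}=1+O(J^{-10}),\quad\text{so}\quad \cos^2(\theta)=\frac{1+O(\sqrt DJ^{-10})}{1+g^2}.
\]
Thus $v$ lies in one of four boxes with sides $O(\varrho)$ and $O(\varrho\sqrt D/g)$ in the metric of $Q$. These contain $O(\varrho+\varrho^2\sqrt D/g)$ lattice points. There are $O(Dg^2)$ matrices $\gamma$ of norm at most $g$. Since $\varrho\le J^{11/2}$, the total number of such $v$ is
\[
\ll DG^2\varrho+D^{\frac32}G\varrho^2\ll J^{\frac{41}2}/k_0 .
\]
We discard them as well. Now each $c$ and each class $a$ modulo $c$ come from at most six pairs.

\emph{The phases on a line.} Fix a pair and put $a_x:=a+Lx$. For those $x$ with $\gcd(a_x,c)=1$, write $v'_x=b_xw+d_xw'$, so that $a_xd_x-b_xc=1$. The $v_x$ are congruent modulo $L$, so we can choose the $v'_x$ to be congruent modulo $L$ as well. From $cv'_x=d_xv_x-w$ we obtain
\[
\frac{\langle v_x,v'_x\rangle}{Q(v_x)}=\frac{d_x}c+O(J^{-12}),\qquad\text{and hence}\qquad f(v_x)=\zeta\,e\Big(\frac{d_x}{12k_0c}\Big)+O(J^{-12}),
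\]
where $|\zeta|\le1$ and $\zeta$ is independent of $x$. Moreover $a_xd_x\equiv a_{x'}d_{x'}\pmod{Lc}$, which gives $(d_x-d_{x'})/L\equiv(x'-x)\ov{a_xa_{x'}}\pmod c$. Therefore, for real $\theta$,
\[
\Big|\sum_{0\le x<H}e(\theta x)f(v_x)\Big|\le F_\theta(a,c)^{\frac12}+O(HJ^{-12}),
\]
where
\[
F_\theta(a,c):=\sum_{\substack{0\le x,x'<H\\ \gcd(a_xa_{x'},c)=1}}e(\theta(x-x'))\,e\Big(\frac{2B(x'-x)\ov{a_xa_{x'}}}c\Big)\ge0 .
\]

\emph{The sixth moment.} Expand $\sum_{a\ (\mathrm{mod}\ c)}F_\theta(a,c)^3$ as a sum over $(x_1,\dots,x_6)$. There are $O(H^3)$ tuples in which every value is repeated, and each contributes at most $|c|$. In any other tuple some $x_j$ differs from all the others. Put $\Pi:=L\prod_{l\ne j}(x_l-x_j)$. Modulo a prime $p\nmid\Pi$, the phase is a rational function of $a$ of bounded degree with a simple pole. By Weil's bound \cite[Theorem 2]{MM}, the sum modulo $p$ is then $O(\sqrt p)$. Write $|c|=c_1c_2$, where $c_1$ is the product of the primes $p\nmid\Pi$ that divide $c$ exactly once. By the Chinese Remainder Theorem the sum over $a$ is $\ll|c|^{1/2+\eps}c_2^{1/2}$. Since $c_2$ is a square-full number times a divisor of $\Pi$, these bounds add up to $O(U^{3/2}X^\eps)$. Thus
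\[
\sum_{0<|c|\ll U}\ \sum_{a\ (\mathrm{mod}\ c)}F_\theta(a,c)^3\ll X^\eps\big(U^2H^3+U^{\frac32}H^6\big)\ll X^\eps H^6J^{18}L^2D .
\]
In the inner sum of $\Sigma$, the variable $x$ runs over at most two intervals. Detecting them by additive characters modulo $H$ costs a factor $\log(X)$. By H\"older's inequality, the remaining pairs contribute
\[
\ll X^\eps\big(Y'/\sqrt D\big)^{\frac56}\big(J^{18}L^2D\big)^{\frac16}\ll k_0^{-\frac12}J^{\frac{41}2+\eps}.
\]
This proves \eqref{goal}.
\end{proof}

\section{The proofs of Theorem \ref{thm:main}, Corollary \ref{cor}, and Theorem \ref{thm:pointwise}}\label{sec6}

\subsection{Proof of Theorem \ref{thm:main}}
Here implied constants may depend on $n$. Put
\[
a_k:=\sum_{r\in\Lambda}W_r(0)S(-m_r,n_\mu;k),\qquad \Sigma_\delta(X):=\sum_{k\ge1}\frac{a_k}kV_\delta\Big(\frac kX\Big).
\]
The $a_k$ are real and $a_k\ll k$. By Theorem \ref{thm:formula} and Lemma \ref{lem:weights}, $\sum_j\lambda_jT_j(k)=a_kk^{-7/2}+O(k^{-9/2})$. Hence, for integers $N\ge1$ and real $X\ge1$,
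\begin{gather}
\frac1N\sum_{N\le K<2N}R(K)=N^{-\frac52}\Sigma_1(N)+O\big(N^{-\frac72}\big),\label{avg}\\
X^{\frac52}R(X)=\Sigma_\delta(X)+\sum_{X<k\le X+\delta X}\frac{a_k}k\Big(\frac Xk\Big)^{\frac52}\Big(1-\frac{k-X}{\delta X}\Big)+O\big(X^{-1}\big).\label{sharp}
\end{gather}

Let $\gamma$ run over the distinct numbers $\pm2t_u$, and define
\[
C(\gamma):=-4\Gamma(i\gamma)\sum_{u:\ 2t_u=|\gamma|}t_ue^{\pi t_u}\sum_{r\in\Lambda}W_r(0)\beta_u(m_r)\big(2\pi\sqrt{m_rn_\mu}\big)^{-i\gamma}.
\]
By \eqref{tail}, the series $\sum_r\varpi_rm_r^{1/4+\eps}$ converges. So Lemma \ref{lem:mean} with $H=\frac12$ gives
\begin{equation}\label{Cbound}
\sum_{h\le\gamma<h+1}|C(\gamma)|\ll(1+|h|)^{\frac12}\qquad(h\in\Z),
\end{equation}
and, with absolute convergence,
\[
\sum_rW_r(0)\mathcal M_{m_r}(V,X)=\sum_\gamma C(\gamma)\widetilde V(i\gamma)X^{i\gamma}.
\]

We claim that, for $X^{-1}\le\delta\le1$,
\begin{equation}\label{explicit}
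\Sigma_\delta(X)=\sum_\gamma C(\gamma)\widetilde V_\delta(i\gamma)X^{i\gamma}+O\big(X^{-\frac12+\eps}\big).
\end{equation}
If $m_rn_\mu\le X^2$, then the error in Lemma \ref{lem:smooth} is $O(m_r^{5/4+\eps}X^{-2})$ by \eqref{dyadic}. If $m_rn_\mu>X^2$, then both the sum over $k$ and $\mathcal M_{m_r}(V_\delta,X)$ are $O(m_r^{1/4+\eps})$, by Lemma \ref{lem:weil} and \eqref{Mbounds}. Multiplying by $\varpi_r$ and summing with \eqref{tail} proves \eqref{explicit}.

By \eqref{avg} and \eqref{explicit}, the asymptotic formula holds with
\[
P(y):=\sum_\gamma C(\gamma)\widetilde V_1(i\gamma)e^{i\gamma y},\qquad \widetilde V_1(s)=\frac{1-2^{s-\frac32}}{(\frac32-s)(\frac52-s)}.
\]
This series converges absolutely by \eqref{Cbound}, and it has no constant term by Lemma \ref{lem:gap}. So $P$ is uniformly almost periodic with mean zero. Its imaginary part tends to zero by \eqref{explicit}, and therefore vanishes.

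Suppose that $P=0$. Since $\widetilde V_1$ has no zeros on the imaginary axis, all $C(\gamma)$ vanish. We now take $V=V^K$ and $X=K$, which isolates the single modulus $K$, and obtain
\[
\frac{a_K}K=\sum_{r\in\Lambda}W_r(0)\Big(\frac{S(-m_r,n_\mu;K)}K-\mathcal M_{m_r}(V^K,K)\Big).
\]
If $m_rn_\mu\le K^2$, then the bracket is $O(m_rK^{-5/2+\eps})$ by Lemma \ref{lem:smooth} and \eqref{dyadic}. Otherwise it is $O(K^{1/2}+m_r^{1/4+\eps}K^{-1/2})$ by \eqref{Mbounds}. By \eqref{tail}, the two ranges contribute $O(K^{-3/2+\eps})$ and $O(K^{-1/2})$. Thus $a_K\ll K^{1/2}$ for all $K$. This contradicts Lemmas \ref{lem:indep} and \ref{lem:weights}, so $P\neq0$.

For the mean square take $\delta=1/N$ and $N\le X\le2N$. The sum in \eqref{sharp} then has at most two terms, so $X^{5/2}R(X)=\sum_\gamma C(\gamma)\widetilde V_\delta(i\gamma)X^{i\gamma}+O(1)$. Majorizing the range of $\log(X)$ by a Fej\'er kernel and using \eqref{mellin} and \eqref{Cbound} gives
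\begin{align*}
\int_N^{2N}X^4R(X)^2dX&\ll1+\sum_{h\in\Z}\Big(\sum_{h\le\gamma<h+1}\big|C(\gamma)\widetilde V_\delta(i\gamma)\big|\Big)^2\\
&\ll1+\sum_{h\ge1}\min\Big(\frac1h,\frac{N^2}{h^3}\Big)\ll\log(N).
\end{align*}
Since $R$ is constant between consecutive integers, this completes the proof.\qed

\subsection{Proof of Corollary \ref{cor}}
The function $P$ is nonzero and has mean zero, so it takes both signs. By almost periodicity and uniform continuity there are $c_1,C>0$ with the following property. For large $N$, the interval $[N,CN/2]$ contains integers $N_\pm$ with $\pm P(\log(N_\pm))>c_1$. Theorem \ref{thm:main} at $N_\pm$ gives $K_\pm$. By Cauchy--Schwarz it also gives the lower bound for the mean square. The upper bound follows by adding $O(1)$ dyadic ranges.\qed

\subsection{Proof of Theorem \ref{thm:pointwise}}
(1) Take $\delta=X^{-10/31}$ in \eqref{sharp}. By \eqref{explicit}, \eqref{Cbound}, and \eqref{mellin}, we have $\Sigma_\delta(X)\ll\delta^{-1/2}=X^{5/31}$. Let $0\le Y\le\delta X$. We use Lemma \ref{lem:short} for $m_r\le X^{1/31}$ and Lemma \ref{lem:weil} for the other $r$. With \eqref{tail} this gives
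\[
\sum_{X<k\le X+Y}a_k\ll X^{\frac{36}{31}+\eps}\sum_{m_r\le X^{1/31}}\varpi_rm_r^{\frac12}+X^{\frac{73}{62}+\eps}\sum_{m_r>X^{1/31}}\varpi_rm_r^\eps\ll X^{\frac{36}{31}+\eps}.
\]
By partial summation the sum in \eqref{sharp} is $O(X^{5/31+\eps})$, which proves the claim.

(2) Put $R_m(X):=\sum_{k>X}S(-m,n_\mu;k)k^{-7/2}$. We claim that, uniformly for $X\ge1$,
\begin{equation}\label{Rm}
R_m(X)\ll(mn_\mu X)^\eps X^{-\frac52}\big(X^{\frac16}+(mn_\mu)^{\frac14}\big).
\end{equation}
For $X^2<mn_\mu$ this follows from Lemma \ref{lem:weil}. Otherwise take $\delta=X^{-1/3}$. By Lemma \ref{lem:weil}, $X^{5/2}R_m(X)$ differs from the sum in Lemma \ref{lem:smooth} with $V=V_\delta$ by $O((mn_\mu X)^\eps X^{1/6})$. That sum is $O(\delta^{-1/2}+(mn_\mu)^{1/4+\eps})$ by \eqref{Mbounds} and \eqref{dyadic}. This proves \eqref{Rm}.

By Lemma \ref{lem:weights}, the supremum and the total variation of $W_r(n_\mu/X^2)$ on $X\ge N$ are $O(\varpi_re^{\pi\sqrt{6n_\mu}/N})$. We apply partial summation to the series in Theorem \ref{thm:formula} and then sum over $r$ using \eqref{tail}.\qed

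\section{The numerically observed cancellation}\label{sec7}

For $\alpha_{3,0}(5)$, Table 1 of \cite{BN} gives $T_1(2)\approx3.23$ but $T_1(2)+T_2(2)+T_3(2)\approx0.05$. Theorem \ref{thm:formula} displays a cancellation of this kind in the weights themselves. We have
\[
g_{1,0}=\frac19,\qquad g_{2,0}(Z)=-\frac{3\sqrt3}{4\sqrt2\pi}Z^{-\frac12},\qquad g_{3,0}(Z)=\frac{9\sqrt3}{8\pi^2}Z^{-1},
\]
and $\mathcal I[Z^{-a}](0)=2\pi(\frac{3\pi}4)^{a+5/2}/\Gamma(a+\frac72)$. Hence
\[
\frac{W_{1,0}(0)+W_{2,0}(0)+W_{3,0}(0)}{W_{1,0}(0)}=1-\frac{405}{128\sqrt2}+\frac{243\sqrt3}{112\pi}=-0.041\ldots .
\]
So for large $k$ the sum $S(-\frac38,n_\mu;k)$, which is the only one present in $\mathcal A_1$, enters the full formula with a weight about $24$ times smaller. By Theorem \ref{thm:main}, such cancellation changes the function $P$ but not the exponent $\frac52$.

\begin{thebibliography}{99}

\bibitem{AA} S.~Ahlgren and N.~Andersen, {\it Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. (2018), 492--570, arXiv:1510.05191.

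\bibitem{AD} S.~Ahlgren and A.~Dunn, {\it Maass forms and the mock theta function $f(q)$}, arXiv:1806.01187.

\bibitem{BM} K.~Bringmann and J.~Manschot, {\it From sheaves on $\PP^2$ to a generalization of the Rademacher expansion}, Amer. J. Math. {\bf135} (2013), 1039--1065.

\bibitem{BN} K.~Bringmann and C.~Nazaroglu, {\it An exact formula for $\mathrm U(3)$ Vafa-Witten invariants on $\PP^2$}, Trans. Amer. Math. Soc. {\bf372} (2019), 6135--6159, arXiv:1803.09270.

\bibitem{BN2} K.~Bringmann and C.~Nazaroglu, {\it Depth two mock modularity by Eisenstein series coupling}, arXiv:2607.00643.

\bibitem{Bu} D.~Burgess, {\it On character sums and primitive roots}, Proc. London Math. Soc. (3) {\bf12} (1962), 179--192.

\bibitem{FM} A.~Folsom and R.~Masri, {\it Equidistribution of Heegner points and the partition function}, Math. Ann. {\bf348} (2010), 289--317.

\bibitem{FoMi} \'E.~Fouvry and P.~Michel, {\it Sommes de modules de sommes d'exponentielles}, Pacific J. Math. {\bf209} (2003), 261--288.

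\bibitem{GR} I.~Gradshteyn and I.~Ryzhik, {\it Table of integrals, series, and products}, seventh ed., Academic Press, 2007.

\bibitem{Ho} C.~Hooley, {\it On the number of divisors of quadratic polynomials}, Acta Math. {\bf110} (1963), 97--114.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, {\it Analytic number theory}, American Mathematical Society, 2004.

\bibitem{Ku} N.~Kuznetsov, {\it The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. {\bf111} (1980), 334--383.

\bibitem{Le} D.~Lehmer, {\it On the remainders and convergence of the series for the partition function}, Trans. Amer. Math. Soc. {\bf46} (1939), 362--373.

\bibitem{Ma} J.~Manschot, {\it Vafa-Witten theory and iterated integrals of modular forms}, Comm. Math. Phys. {\bf371} (2019), 787--831, arXiv:1709.10098.

\bibitem{MM} C.~Moreno and O.~Moreno, {\it Exponential sums and Goppa codes: I}, Proc. Amer. Math. Soc. {\bf111} (1991), 523--531.

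\bibitem{PR} R.~Phillips and Z.~Rudnick, {\it The circle problem in the hyperbolic plane}, J. Funct. Anal. {\bf121} (1994), 78--116.

\bibitem{Ro} W.~Roelcke, {\it Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene I, II}, Math. Ann. {\bf167} (1966), 292--337, and {\bf168} (1967), 261--324.

\bibitem{Su} Q.~Sun, {\it Uniform bounds for Kloosterman sums of half-integral weight with applications}, arXiv:2305.19651.

\bibitem{VW} C.~Vafa and E.~Witten, {\it A strong coupling test of S-duality}, Nuclear Phys. B {\bf431} (1994), 3--77.

\end{thebibliography}
\end{document}
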